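\documentclass[]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Ga}{G_{\mathrm{alg}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title{Coniveau and powers of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The generalized Hodge conjecture (GHC) predicts that a sub Hodge
structure of $H^i(X)$ lying in $F^p$ is supported in codimension $p$
\cite{Gro}. Arapura and Kang \cite{AK} showed that its validity
depends only on the class of $X$ in the completed Grothendieck ring of
varieties. This moves the conjecture from one variety to another, but
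it requires a supply of varieties for which the conjecture is known.
Our purpose is to enlarge the supply. We prove GHC for all powers of
every abelian fourfold of Weil type, and we deduce it for all powers
of every projective hyperk\"ahler manifold of generalized Kummer type.
More generally, we prove it for all powers of an abelian variety of
dimension at most five, provided that no simple factor belongs to one
of three types listed in section~\ref{sec:main}. We have not been able
to treat these three types, so GHC for abelian fourfolds and fivefolds
is not settled in full. We also obtain GHC for all powers of the
Jacobians of very general cyclic trigonal curves in certain families
of unbounded genus.

Grothendieck observed that GHC reduces to the ordinary Hodge
conjecture once the relevant Tate twists have been found in the
cohomology of other varieties. Hazama \cite{Haz2} and Abdulali
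\cite{Ab1,Ab3,Ab4,Ab5} developed this idea for abelian varieties, and
our representation theoretic arguments follow theirs. In particular,
\cite{Ab1} proves GHC for the powers of certain fourfolds of type III.
We rely on recent preprints for three cases of the ordinary
conjecture: Weil classes in dimensions four and six \cite{Mar}, CM
abelian varieties \cite{CM}, and varieties of Kummer type
\cite{FF1,FF2}. The ordinary conjecture for powers of Weil fourfolds
is in \cite{Pow}, and for very general cyclic covers it is in
\cite{Cov}. For GHC on the powers of some K3 surfaces, see \cite{K3}.

The idea is to treat one fundamental weight of the Hodge group at a
time, and to let the CM case absorb the remaining characters. For Weil
fourfolds, the known cycles are then enough. For a unitary group of
signature $(p,q)$ with $q\ge p+2$, further geometry is needed. We
supply it for cyclic covers of the line, by showing that a certain
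affine hypersurface has no zero cycles with rational coefficients. The
appendix shows that, when $p\ge2$, this realizes Tate twists which
occur in no abelian variety.

We work over $\C$. We write $H^i(X)$ for rational singular cohomology,
and $\End(A)$ for the rational endomorphism algebra. Factors of
abelian varieties are taken up to isogeny. Representations, and points
of algebraic groups, are understood to be complex.

\section{Hodge groups}

Let $X$ be a smooth projective variety. We write $N^pH^i(X)$ for the
space of classes which vanish off a closed subset of codimension at
least $p$, and $\F^pH^i(X)$ for the largest sub Hodge structure
contained in $F^p$. Then $N^p\subseteq\F^p$, and GHC for $X$ asserts
equality for all $i$ and $p$. By \cite{AK2}, the filtration $N$ is
compatible with pullbacks, pushforwards and cup products. Hence a map
$H^j(Y)\to H^{j+2d}(X)$ induced by an algebraic correspondence carries
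$N^p$ into $N^{p+d}$. We refer to this as \emph{functoriality}.

Suppose that an imaginary quadratic field $K$ acts on an abelian
variety $B$. Then $H^1(B)_\C$ is a sum $V\oplus\bar V$ of eigenspaces,
and the \emph{signature} is
$$(p,q)=(\dim V^{1,0},\dim V^{0,1}).$$
We always use a polarization whose Rosati involution induces complex
conjugation on $K$. It identifies $\bar V$ with the dual of $V$. It
also determines a Hermitian form on the $K$-vector space $H^1(B)$,
whose determinant in $\Q^*/\mathrm{Nm}(K^*)$ is called the
discriminant. When $p=q$, we say that $B$ is of \emph{Weil type}, and
the rational classes in $\det V\oplus\det\bar V$ are the Weil classes.
We will use the following two results.

\begin{thm}[{Markman \cite[1.5.1, 1.6.1]{Mar}}]\label{thm:weil}
The Weil classes are algebraic on every abelian fourfold of Weil type,
and on every abelian sixfold of Weil type with discriminant $-1$.
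\end{thm}

\begin{thm}[OpenAI \cite{CM}]\label{thm:CM}
The Hodge conjecture and GHC hold for every CM abelian variety.
\end{thm}

Let $A$ be an abelian variety, and let $\xi$ be the cocharacter which
acts on $H^{p,q}$ with weight $p-q$. The Hodge group $G(A)$ is the
smallest $\Q$-subgroup of $GL(H^1(A))$ whose complexification contains
the image of $\xi$. It is connected and reductive, and its invariants
in $H^*(A^m)$ are the Hodge classes. We denote its derived group by
$D(A)$. Since $H^1(A)$ is faithful and self dual, every irreducible
representation of $G(A)$ occurs in some $H^i(A^m)_\C$.

For $s\in\operatorname{Aut}(\C)$, let $\xi_s$ be the conjugate of
$\xi$ by $s$. These conjugates generate $G(A)_\C$. They form a set
which is stable under inversion, because the complex conjugate of
$\xi$ is $\xi^{-1}$. Given an irreducible representation $U$, let
$\ell_s(U)$ be the largest weight of $\xi_s$ on $U$, and set
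\begin{align*}
\ell(U)&=\max_s\ \ell_s(U),\\
\gamma(U)&=\min\{\,i-2p \mid U \text{ occurs in } N^pH^i(A^m)_\C
\text{ for some } m\,\}.
\end{align*}
If $U$ occurs in an irreducible rational Hodge structure $M$, then the
constituents of $M_\C$ are the conjugates of $U$. Therefore $\ell(U)$
is the level $\max\{|p-q| : M^{p,q}\ne0\}$ of $M$. Taking products of
supports, we see that
\begin{equation}\label{eq:sub}
\gamma(U)\le\gamma(U_1)+\dots+\gamma(U_r)
\quad\text{if $U$ occurs in $U_1\otimes\dots\otimes U_r$.}
\end{equation}

\begin{lemma}\label{lemma:criterion}
Suppose that the Hodge conjecture holds for all powers of $A$. Then
GHC holds for all powers of $A$ if and only if $\gamma(U)\le\ell(U)$
for every irreducible representation $U$ of $G(A)$.
\end{lemma}

\begin{proof}
The inequality is necessary, by the description of $\ell(U)$ as a
level. Conversely, let $U\subseteq\F^pH^i(A^m)_\C$ be irreducible.
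Then $\ell(U)\le i-2p$. So there is a copy
$U'\subseteq N^qH^j(A^n)_\C$ of $U$ with $j-2q\le i-2p$. Extend an
isomorphism $U'\to U$ to an equivariant map
$H^j(A^n)_\C\to H^i(A^m)_\C$. This map is a complex linear combination
of Hodge classes on $A^{n+m}$, and these are algebraic. By
functoriality, $U$ lies in $N^{q+(i-j)/2}_\C\subseteq N^p_\C$.
\end{proof}

Let $\Ga(A)\supseteq G(A)$ be the subgroup of $GL(H^1(A))$ which fixes
the algebraic classes on all powers of $A$. By \cite{Lie}, homological
and numerical equivalence agree on abelian varieties, so the
homological motives generated by $A$ form a semisimple Tannakian
category \cite[Ch.~5, 6]{And}. It follows that the invariants of
$\Ga(A)$ are exactly the algebraic classes. Thus the Hodge conjecture
holds for all powers of $A$ if and only if $\Ga(A)=G(A)$.

We say that $A$ is \emph{saturated} if it has a CM factor $C$,
possibly zero, such that
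$$\ker\,[\,\Ga(A)\to GL(H^1(C))\,]=D(A).$$
An irreducible representation $U$ is \emph{sharp} if
$\gamma(U)\le\ell_s(U)$ for every $s$. Finally, $A$ is \emph{sharp} if
it is saturated, and if every fundamental weight of the Lie algebra of
$D(A)_\C$ is the highest weight of the restriction of a sharp
representation of $G(A)$. A CM abelian variety is trivially sharp.

\begin{lemma}\label{lemma:sharp}
If $A$ is saturated, then the Hodge conjecture holds for all powers of
$A$. If $A$ is sharp, then GHC holds for all powers of $A$.
\end{lemma}

\begin{proof}
The image of $\Ga(A)$ in $GL(H^1(C))$ lies in $\Ga(C)$, which equals
$G(C)$ by Theorem~\ref{thm:CM}. The subgroup $G(A)$ maps onto $G(C)$
and contains the kernel. Therefore $\Ga(A)=G(A)$, and
$G(A)/D(A)=G(C)$.

Now suppose that $A$ is sharp, and choose a sharp representation
$U_\omega$ for each fundamental weight $\omega$. Let $U$ be
irreducible, with highest weight $\sum a_\omega\omega$ on $D(A)$. Then
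$U$ is the highest weight constituent of
$$\chi\otimes\bigotimes_\omega U_\omega^{\otimes a_\omega}$$
for some character $\chi$ of $G(C)$. The number $\ell_s$ is the
pairing of the highest weight with the dominant conjugate of $\xi_s$.
Hence
$$\ell_s(U)=\ell_s(\chi)+\sum a_\omega\ell_s(U_\omega).$$
By Theorem~\ref{thm:CM} and Lemma~\ref{lemma:criterion}, there is an
$s$ with $\gamma(\chi)\le\ell_s(\chi)$. For this $s$, inequality
(\ref{eq:sub}) gives
$$\gamma(U)\le\gamma(\chi)+\sum a_\omega\gamma(U_\omega)
\le\ell_s(U)\le\ell(U).$$
So Lemma~\ref{lemma:criterion} applies.
\end{proof}

\begin{lemma}\label{lemma:product}
Suppose that the Lie algebras of $D(A_1)$ and $D(A_2)$ have no
isomorphic simple factors over $\Q$. If $A_1$ and $A_2$ are saturated
(respectively sharp), then so is $A_1\times A_2$.
\end{lemma}

\begin{proof}
The group $D(A_1\times A_2)$ maps onto each $D(A_i)$, so it equals
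$D(A_1)\times D(A_2)$ by Goursat's lemma. Since
$\Ga(A_1\times A_2)\subseteq\Ga(A_1)\times\Ga(A_2)$, the product is
saturated. Pulling a representation back from $G(A_i)$ does not change
$\ell_s$ and does not increase $\gamma$.
\end{proof}

We now check these conditions for the different Albert types.

\begin{lemma}\label{lemma:symplectic}
Suppose that all simple factors of $A$ have type I or II, and that
$G(A)$ is the centralizer of $\End(A)$ in the symplectic group of a
polarization. Then $A$ is sharp.
\end{lemma}

\begin{proof}
The centralizer contains $\Ga(A)$. Over $\C$ it is a product
$\prod Sp(V_j)$, where each $V_j$ occurs in $H^1(A)_\C$. So $A$ is
saturated with $C=0$. The $k$th fundamental representation of
$Sp(V_j)$ lies in $\wedge^kV_j$, so it has $\gamma\le k$. Every
$\xi_s$ has weights $\pm1$ on $V_j$, so this representation has
$\ell_s=k$.
\end{proof}

\begin{lemma}\label{lemma:III}
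Let $B$ be a simple fourfold of type III, and let $E$ be any elliptic
curve. Then GHC holds for all powers of $B\times E$.
\end{lemma}

\begin{proof}
We have $H^1(B)_\C=W\oplus W$, where $W$ is a four dimensional
quadratic space and $G(B)_\C=SO(W)$ \cite{MZ1}. The centralizer of
$\End(B)$ in the symplectic group is $O(W)$. The eigenspaces of an
imaginary quadratic subfield of $\End(B)$ are copies of $W$, so this
subfield makes $B$ a fourfold of Weil type. By Theorem~\ref{thm:weil},
$\Ga(B)$ fixes $\det W$. Therefore $B$ is saturated with $C=0$.

Write $W=S_1\otimes S_2$, where $S_1,S_2$ are the standard
representations of the two factors of
$\mathfrak{so}(W)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Each $\xi_s$
has weights $\pm1$ on $W$. So it has weights $\pm1$ on one of the
$S_i$ and is trivial on the other. Since the $\xi_s$ generate the
group, both possibilities occur, and the Lie algebra of $G(B)$ is
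simple over $\Q$. An irreducible representation of $G(B)$ has the form
$$U_1=\Sym^aS_1\otimes\Sym^bS_2,\qquad a\equiv b \pmod 2.$$
It has $\ell(U_1)=\max(a,b)$, and it occurs in $W^{\otimes\max(a,b)}$.
Thus $\gamma(U_1)\le\ell(U_1)$.

The curve $E$ is sharp, either because it is CM or by
Lemma~\ref{lemma:symplectic}. By Lemma~\ref{lemma:product},
$B\times E$ is saturated, and its Hodge group is $G(B)\times G(E)$.
Let $U_1\otimes U_2$ be an irreducible representation of this group.
Choose $\xi_s$ attaining $\ell(U_1)$. Then $\xi_s^{-1}$ attains it as
well, since $U_1$ is self dual. Every Galois conjugate of $\xi$ in
$G(E)$ is $G(E)$-conjugate to $\xi_s$ or to $\xi_s^{-1}$, so one of
these two also attains $\ell(U_2)$. Consequently
$$\gamma(U_1\otimes U_2)\le\ell(U_1)+\ell(U_2)=\ell(U_1\otimes U_2),$$
and we conclude by Lemma~\ref{lemma:criterion}.
\end{proof}

\begin{lemma}\label{lemma:unitary}
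Let $K$ act on $B$ with signature $(p,q)$, where $1\le p\le q\le p+3$,
and suppose that $D(B)_\C=SL(V)$. Let $E$ be an elliptic curve with CM
by $K$, let $\sigma=H^{1,0}(E)$, and let $C$ be a CM abelian variety
having $E$ as a factor. Assume the following for $B\times C$.
\begin{enumerate}
\item[1.] Every element of $\Ga(B\times C)$ which acts trivially on
$H^1(C)$ has determinant $1$ on $V$.
\item[2.] Either $q\le p+1$, or
$\gamma(\wedge^{p+1}V\otimes\sigma)\le p$.
\end{enumerate}
Then $B\times C$ is sharp.
\end{lemma}

\begin{proof}
An element of $\Ga(B\times C)$ preserves $V$, $\bar V$ and the pairing
between them. So the first assumption says that $B\times C$ is
saturated.

If $s$ fixes $K$, then $\xi_s$ has the weights $1$ and $-1$ on $V$
with multiplicities $p$ and $q$, and it has weight $1$ on $\sigma$.
Otherwise all of these signs are reversed. For $k\le p$, it follows
that $\ell_s(\wedge^kV)=k$ for every $s$. Thus $\wedge^kV$ is sharp,
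and so is $\wedge^k\bar V$. This accounts for the fundamental weights
$\omega_1,\dots,\omega_p$ and $\omega_q,\dots,\omega_{p+q-1}$, which
is all of them when $q\le p+1$.

Otherwise, set $U=\wedge^{p+1}V\otimes\sigma$. The number $\ell_s(U)$
equals $(p-1)+1$ when $s$ fixes $K$, and $(p+1)-1$ when it does not.
So $U$ is sharp by the second assumption. The complex conjugate
$\bar U$ is sharp too, since $N$ is defined over $\Q$. These two
representations supply $\omega_{p+1}$ and $\omega_{q-1}$. As
$q\le p+3$, no weight is left.
\end{proof}

\begin{cor}\label{cor:balanced}
If $D(B)_\C=SL(V)$ and the signature is $(1,2)$, $(2,2)$ or $(2,3)$,
then $B\times E$ is sharp.
\end{cor}

\begin{proof}
We check the first assumption with $C=E$. In signature $(2,2)$, the
line $\det V$ is fixed by $\Ga$ by Theorem~\ref{thm:weil}. In the
other cases, let $K$ act on $B\times E$ with eigenspace
$V\oplus\sigma$. This gives a fourfold or a sixfold of Weil type. The
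discriminant of the sixfold is negative, and rescaling the
polarization of $E$ multiplies it by an arbitrary positive rational
number. So we may take it to be $-1$. In both cases,
Theorem~\ref{thm:weil} shows that $\Ga$ fixes $\det V\otimes\sigma$.
\end{proof}

\section{Coniveau of a cyclic cover}

In this section $m$ is $3$, $4$ or $6$, and $K=\Q(\mu_m)$. Let $X$ be
the smooth projective curve given by
$$y^m=h(x)=\prod_{i=1}^{n+2}(x-a_i)^{e_i},\qquad 0<e_i<m,\qquad
\sum e_i=mk.$$
We assume that the $a_i$ are distinct and that $X$ is connected. Let
$V_X\subset H^1(X)_\C$ be the eigenspace on which $y\mapsto\zeta y$
acts by $\zeta^{-1}$. It has dimension $n$, and the forms $x^jdx/y$
with $0\le j\le k-2$ are a basis of $V_X^{1,0}$. Thus its signature
$(p,q)$ satisfies $k=p+1$. Let $P$ be the factor of the Jacobian with
$H^1(P)_\C=V_X\oplus\bar V_X$.

According as $m=3$, $4$ or $6$, set
$$\Phi=z_0^3+z_1^3,\qquad z_0^4+z_1^2,\qquad z_0^3+z_1^2.$$
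This polynomial is homogeneous of degree $m$ for the respective
weights $(w_0,w_1)=(1,1)$, $(1,2)$, $(2,3)$. In each case
$w_0+w_1=m-1$. We take $E$ to be the elliptic curve $\Phi=1$, with
$\zeta\in\mu_m$ acting by $z_i\mapsto\zeta^{w_i}z_i$. The line
$\sigma$ is spanned by $dz_0/(\partial\Phi/\partial z_1)$, so $\zeta$
acts on it by $\zeta^{-1}$.

Tensoring with $\sigma$ is a half twist in the sense of van Geemen
\cite{vG}. The next lemma realizes one such twist geometrically. Its
proof adapts Roitman's argument for hypersurfaces of low degree
\cite{Roi}.

\begin{lemma}\label{lemma:coniveau}
The subspace
$$\wedge^kV_X\otimes\sigma\subset
H^1(P)_\C^{\otimes k}\otimes H^1(E)_\C$$
lies in $N^1H^{k+1}(P^k\times E)_\C$.
\end{lemma}

\begin{proof}
The projection $H^1(X)\to H^1(P)$ is induced by a divisor on
$X\times P$. By functoriality, it suffices to prove the statement with
$X$ in place of $P$. The group
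$$\Gamma=\{(\zeta_1,\dots,\zeta_k,\zeta)\in\mu_m^{k+1}\mid
\zeta\zeta_1\cdots\zeta_k=1\}\rtimes S_k$$
acts on $X^k\times E$. It fixes $\wedge^kV_X\otimes\sigma$, because
classes of degree one anticommute.

We first identify the quotient. Regard $\A^k$ as the space of monic
polynomials $f$ of degree $k$. Let $Y\subset\A^k\times\A^2$ be the
irreducible hypersurface
$$F(f,Z)=\Phi(Z_0,Z_1)-R(f)=0,\qquad
R(f)=\prod_i\bigl((-1)^kf(a_i)\bigr)^{e_i}.$$
The formulas
$$f=\prod_{j=1}^k(x-x_j),\qquad Z_i=z_i\,(y_1\cdots y_k)^{w_i}$$
define a $\Gamma$-invariant rational map $X^k\times E\dashrightarrow Y$,
since $R(f)=\prod h(x_j)$. A point of a general fibre is determined by
an ordering of the roots of $f$ and a choice of the $y_j$. So the map
has degree $k!\,m^k=|\Gamma|$, and $Y$ is birational to
$(X^k\times E)/\Gamma$.

We claim that $CH_0(Y)_\Q=0$. Given a point $\eta=(f,Z_0,Z_1)$ of $Y$,
consider the maps $\phi:\A^1\to\A^{k+2}$ of the form
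$$\phi(t)=\Bigl(f+tg,\ Z_0+\sum_{j=1}^{w_0k}b_{0j}t^j,\
Z_1+\sum_{j=1}^{w_1k}b_{1j}t^j\Bigr),\qquad\deg g<k.$$
They depend on $k+(w_0+w_1)k=mk$ coefficients. Since $R$ has degree at
most $mk$, we can write
$$F(\phi(t))=c_1t+\dots+c_{mk}t^{mk}.$$
The $c_j$ are polynomials in the $mk$ coefficients, and they vanish at
the origin. So the $mk-1$ equations $c_1=\dots=c_{mk-1}=0$ have a
nonzero solution. The corresponding map $\phi$ is nonconstant, hence
finite. If $c_{mk}=0$, then $\phi$ maps into $Y$, and
$[\eta]=\phi_*[0]=0$. If $c_{mk}\ne0$, then
$$mk\,[\eta]=Y\cdot\phi_*[\A^1]\quad\text{in }CH_0(Y),$$
and this vanishes because $CH_1(\A^{k+2})=0$. The claim follows.

Let $\tilde Y$ be a smooth projective model of $Y$. It has dimension
$k+1$. By the claim and \cite{BS}, there is a divisor
$T\subset\tilde Y$ such that the diagonal is rationally equivalent to
$\Delta_1+\Delta_2$, where $\Delta_1$ and $\Delta_2$ are cycles with
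rational coefficients supported on $\tilde Y\times T$ and
$T\times\tilde Y$ respectively. The image of $\Delta_{1*}$ is
supported on $T$. The action of $\Delta_{2*}$ on $H^{k+1}(\tilde Y)$
is the restriction to a resolution $\tilde T$ of $T$, followed by a
correspondence which preserves degrees. An affine open subset of
$\tilde T$ has no cohomology in degree $k+1$, so
$H^{k+1}(\tilde T)=N^1H^{k+1}(\tilde T)$. By functoriality, we obtain
$H^{k+1}(\tilde Y)=N^1H^{k+1}(\tilde Y)$.

Finally, choose a dense open set $\Omega\subset X^k\times E$ on which
$\Gamma$ acts freely, such that $\Omega/\Gamma$ is open in $\tilde Y$.
An invariant class in $H^{k+1}(X^k\times E)$ restricts to an element
of $W_{k+1}H^{k+1}(\Omega/\Gamma)$, which is the image of
$H^{k+1}(\tilde Y)$. Therefore the class vanishes after shrinking
$\Omega$.
\end{proof}

The next construction goes back to Schoen \cite{Sch}. We include it in
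the form that we need.

\begin{lemma}\label{lemma:det}
There is a CM abelian variety $C'$ and an algebraic correspondence
$H^n(P)\to H^*(C')$ which is nonzero on $\det V_X$.
\end{lemma}

\begin{proof}
Let
$$\Gamma'=\{(\zeta_j)\in\mu_m^n\mid\zeta_1\cdots\zeta_n=1\}\rtimes S_n.$$
Pulling back along the sum map $X^n\to P$ embeds $\det V_X$ in
$H^n(X^n)_\C^{\Gamma'}=H^n(X^n/\Gamma')_\C$. Identify $\Sym^n\PP^1$
with the projective space $\PP^n$ of polynomials $f$ of degree at most
$n$. The quotient $X^n/\Gamma'$ is the normal cover of $\PP^n$
obtained by extracting an $m$th root of $\prod f(a_i)^{e_i}$.

The $n+2$ linear forms $f(a_i)$ satisfy a single relation, whose
coefficients are all nonzero. So the substitution $f(a_i)=t_i^m$
defines a finite map from a Fermat hypersurface $Q\subset\PP^{n+1}$
onto $\PP^n$. This map factors through $X^n/\Gamma'$. Therefore
$H^n(X^n/\Gamma')$ injects into $H^n(Q)$, and the resulting map
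$H^n(X^n)\to H^n(Q)$ is algebraic. By the inductive structure of
Fermat varieties \cite{SK}, algebraic correspondences embed $H^n(Q)$
in a sum of cohomology groups of powers of the Fermat curve. We may
thus take $C'$ to be a power of the Jacobian of that curve, which is
of CM type.
\end{proof}

\begin{lemma}\label{lemma:prym}
Let $K$ act on $B$ with signature $(p,q)$, where $1\le p\le q\le p+3$,
and suppose that $D(B)_\C=SL(V)$. Suppose also that, for some $X$ as
above and some $r\ge0$, there is an isogeny between $P$ and
$B\times E^r$ which identifies $V_X$ with
$V\oplus\bar\sigma^{\oplus r}$. Then $B\times C$ is sharp for some CM
abelian variety $C$.
\end{lemma}

\begin{proof}
We verify the assumptions of Lemma~\ref{lemma:unitary} for
$C=E\times C'$. Let $g\in\Ga(B\times C)$ act trivially on $H^1(C)$.
Then $g$ acts on $\det V_X$ by the scalar $\det(g|V)$. It commutes
with the correspondence of Lemma~\ref{lemma:det}, so this scalar is
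$1$. Next, $V_X^{1,0}=V^{1,0}$, so $k=p+1$. Since
$\wedge^{p+1}V\otimes\sigma$ is contained in
$\wedge^kV_X\otimes\sigma$, Lemma~\ref{lemma:coniveau} gives
$\gamma(\wedge^{p+1}V\otimes\sigma)\le(p+2)-2=p$.
\end{proof}

\begin{cor}\label{cor:ball}
Let $K=\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ act on $B$ with signature
$(1,3)$ or $(1,4)$, and suppose that $D(B)_\C=SL(V)$. Then $B\times C$
is sharp for some CM abelian variety $C$.
\end{cor}

\begin{proof}
Take $m=4$ or $6$ respectively, and consider the curves
$$y^m=\prod_{i=1}^{2m}(x-a_i).$$
The Hermitian space $H=H^1(P)$ has signature $(1,2m-3)$. The Hodge
structures on $H$ of this type which are polarized by the given form
are parametrized by a ball. By \cite[Proposition 3.9]{DM}, those which
come from our curves fill out a nonempty open subset of the ball.

Set $r=2m-3-q\ge1$, and let $K$ act on $B\times E^r$ with eigenspace
$V\oplus\bar\sigma^{\oplus r}$. Its Hermitian form has the same
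signature as $H$. After rescaling the polarization on one copy of $E$,
it has the same discriminant. So the two forms are isometric
\cite{Lan}, and $B\times E^r$ defines a point of the ball. The group
$U(H)(\Q)$ is dense in $U(H)(\mathbb R)$, which acts transitively on
the ball. Hence some rational translate of this point comes from a
curve $X$. This gives the isogeny required in Lemma~\ref{lemma:prym}.
\end{proof}

\section{Main theorem}\label{sec:main}

Call a simple abelian variety $B$ \emph{exceptional} in the following
cases:
\begin{enumerate}
\item[(a)] $\dim B=4$, $\End(B)=\Q$ and $G(B)\ne Sp_8$ (Mumford's
fourfolds).
\item[(b)] $\dim B=4$ and $\End(B)$ is a quartic CM field.
\item[(c)] $\End(B)$ is an imaginary quadratic field other than
$\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, acting with signature $(1,3)$ or
$(1,4)$.
\end{enumerate}

\begin{thm}\label{thm:main}
GHC holds for all powers of an abelian variety $A$ in each of the
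following cases:
\begin{enumerate}
\item[1.] $\dim A\le5$, and no simple factor of $A$ is exceptional.
\item[2.] $A$ is the Jacobian of a curve
$$y^3=\prod_{i=1}^u(x-a_i)\prod_{j=1}^v(x-b_j)^2,\qquad
u-v\in\{0,3,6,9\},$$
where the $a_i$ and $b_j$ are very general.
\end{enumerate}
\end{thm}

\begin{proof}
By functoriality, GHC passes from an abelian variety to its factors.
So we may discard repeated simple factors of $A$, and we may adjoin
new factors.

For the first case, we use the classification of Hodge groups in
\cite{MZ1} and \cite[\S2]{MZ2}. It shows that a simple, nonexceptional
abelian variety of dimension at most five is one of the following:
\begin{enumerate}
\item[(i)] a CM abelian variety;
\item[(ii)] a variety of type I or II whose Hodge group is the
centralizer of its endomorphisms in the symplectic group;
\item[(iii)] a fourfold of type III;
\item[(iv)] a variety $B$ such that $\End(B)$ is imaginary quadratic,
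$D(B)_\C=SL(V)$, and the hypotheses of Corollary~\ref{cor:balanced} or
Corollary~\ref{cor:ball} are satisfied.
\end{enumerate}
For reasons of dimension, $A$ has at most one factor of kind (iii) or
(iv). If it has one of kind (iii), then Lemma~\ref{lemma:III} applies.
Otherwise write $A\sim A_0\times B\times C_0$. Here $A_0$ is the
product of the factors of kind (ii), $C_0$ is of CM type, and $B$ is
zero or of kind (iv).

By a theorem of Hazama \cite{Haz1} (see also \cite[\S3]{MZ2}),
$G(A_0)$ is again the centralizer of $\End(A_0)$ in the symplectic
group. So $A_0$ is sharp by Lemma~\ref{lemma:symplectic}. By
Corollaries~\ref{cor:balanced} and~\ref{cor:ball}, $B\times C$ is
sharp for some CM abelian variety $C$. Over $\C$, the simple factors
of $D(A_0)$ are symplectic, while $D(B)$ is trivial or is $SL_n$ with
$n\ge3$. Hence $A_0\times B\times C\times C_0$ is sharp by
Lemma~\ref{lemma:product}, and we conclude by Lemma~\ref{lemma:sharp}.

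In the second case, we may assume by the first that the genus is at
least three. We are in the situation of the previous section with
$m=3$ and $P=A$. The signature is
$$p=\frac{u+2v}{3}-1,\qquad q=\frac{2u+v}{3}-1,$$
so $1\le p\le q\le p+3$. The monodromy group of the family is Zariski
dense in the special unitary group \cite{AP}. For a very general
member, the identity component of the algebraic monodromy group lies
in the Hodge group \cite[Proposition 7.5]{Del}. Therefore
$D(A)_\C=SL(V)$. Now apply Lemma~\ref{lemma:prym} with $r=0$, followed
by Lemma~\ref{lemma:sharp}.
\end{proof}

\begin{cor}\label{cor:weil}
GHC holds for all powers of every abelian fourfold of Weil type.
\end{cor}

\begin{proof}
An exceptional factor would have to be the whole fourfold. Cases (a)
and (c) are visibly not of Weil type. In case (b), the signatures at
the two places are $(1,1)$ and $(0,2)$, since otherwise the
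endomorphism algebra would be larger \cite[Theorem 5]{Shi}. So any
imaginary quadratic subfield acts with signature $(1,3)$.
\end{proof}

Following \cite{Ara}, a smooth projective variety $Y$ is
\emph{motivated} by $A$ if its homological motive is a direct summand
of a sum of Tate twists of motives of powers of $A$.

\begin{cor}\label{cor:motivated}
Let $A$ be as in Theorem~\ref{thm:main}, and let $Y$ be motivated by
$A$. Then GHC holds for all powers of $Y$. It also holds for every
smooth projective variety which is $K$-equivalent to a power of $Y$.
\end{cor}

\begin{proof}
The first statement is the transfer principle of \cite{Ara}. The
identity of $H^i(Y^r)$ factors, by algebraic correspondences, through
a sum of Tate twists of cohomology groups of powers of $A$. The first
map of this factorization respects $\F$, the second respects $N$, and
the two filtrations agree on the middle term. The last statement then
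follows from \cite{AK}.
\end{proof}

\begin{cor}\label{cor:kummer}
GHC holds for all powers of every projective hyperk\"ahler manifold of
generalized Kummer type.
\end{cor}

\begin{proof}
Let $Y$ be such a manifold; as usual, its dimension is at least four.
The intermediate Jacobian $J$ attached to $H^3(Y)$ is an abelian
fourfold of Weil type \cite{OG,Mar0}. Floccari and Fu \cite{FF1,FF2}
have shown that $Y$ is motivated by $J$; see also \cite{WW}. The
result follows from Corollaries~\ref{cor:weil}
and~\ref{cor:motivated}.
\end{proof}

\begin{appendix}
\section{Tate twists which occur in no abelian variety}

The following lemma is not used above. It applies to the second case
of Theorem~\ref{thm:main} when $u-v=6$ and $v\ge1$, and when $u-v=9$.
It shows that in these cases Grothendieck's reduction cannot be
carried out with abelian varieties alone. The phenomenon was
discovered by Abdulali \cite{Ab1,Ab2}.

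\begin{lemma}
Let $K$ act on $B$ with signature $(p,q)$, where $2\le p\le q-2$, and
suppose that $D(B)_\C=SL(V)$. Then there is an irreducible sub Hodge
structure $M\subseteq\F^1H^{2p+2}(B)$ such that $M(1)$ does not occur
in the cohomology of any abelian variety.
\end{lemma}

\begin{proof}
Let $U$ be the highest weight constituent of
$\wedge^{p+1}V\otimes\wedge^{p+1}\bar V$, and let $M$ be an
irreducible sub Hodge structure of $H^{2p+2}(B)$ in which $U$ occurs.
We have $\ell(U)=(p-1)+(p+1)=2p$, so $M\subseteq\F^1$.

Suppose that $M(1)$ occurs in $H^{2p}(A')$ for an abelian variety
$A'$. The Lie algebra of $G(B\times A')_\C$ has a simple ideal which
maps isomorphically onto $\mathfrak{sl}(V)$. Consider the component of
$\xi$ in this ideal. On the irreducible module with highest weight
$\sum a_j\omega_j$, its largest and smallest eigenvalues differ by
$$2\sum_j a_j\min(j,\,p,\,p+q-j).$$
For a constituent of $H^1(A')_\C$, this difference is at most $2$.
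Since $p\ge2$, the only possible constituents are $V$, its dual and
the trivial module. So every weight of $\mathfrak{sl}(V)$ on
$H^{2p}(A')_\C$ is represented, modulo $(1,\dots,1)$, by an integer
vector $\lambda$ with $\sum|\lambda_i|\le2p$. But the highest weight
of $U$ is represented by a vector with $p+1$ entries equal to $1$ and
$p+1$ entries equal to $-1$. All of its representatives satisfy
$\sum|\lambda_i|\ge2p+2$, which is a contradiction.
\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{Ab1} S. Abdulali, \emph{Hodge structures on abelian varieties
of type III}, Ann. of Math. 155 (2002).

\bibitem{Ab2} S. Abdulali, \emph{Hodge structures on abelian varieties
of type IV}, Math. Z. 246 (2004).

\bibitem{Ab3} S. Abdulali, \emph{Hodge structures of CM-type},
J. Ramanujan Math. Soc. 20 (2005).

\bibitem{Ab4} S. Abdulali, \emph{Tate twists of Hodge structures
arising from abelian varieties of type IV}, arXiv:1203.4857.

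\bibitem{Ab5} S. Abdulali, \emph{Hodge structures associated to
$SU(p,1)$}, arXiv:1203.4016.

\bibitem{AP} J. Achter, R. Pries, \emph{The integral monodromy of
hyperelliptic and trielliptic curves}, Math. Ann. 338 (2007).

\bibitem{And} Y. Andr\'e, \emph{Une introduction aux motifs},
Panoramas et Synth\`eses 17, Soc. Math. France (2004).

\bibitem{Ara} D. Arapura, \emph{Motivation for Hodge cycles},
Adv. Math. 207 (2006).

\bibitem{AK} D. Arapura, S.-J. Kang, \emph{Coniveau and the
Grothendieck group of varieties}, Michigan Math. J. 54 (2006).

\bibitem{AK2} D. Arapura, S.-J. Kang, \emph{Functoriality of the
coniveau filtration}, Canad. Math. Bull. 50 (2007).

\bibitem{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences
and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil pour les
surfaces K3}, Invent. Math. 15 (1972).

\bibitem{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of
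hypergeometric functions and non-lattice integral monodromy},
Publ. Math. IH\'ES 63 (1986).

\bibitem{FF1} S. Floccari, L. Fu, \emph{On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type of dimension
divisible by four}, arXiv:2610.31740.

\bibitem{FF2} S. Floccari, L. Fu, \emph{On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type of dimension not
divisible by 4}, arXiv:2612.14964.

\bibitem{vG} B. van Geemen, \emph{Half twists of Hodge structures of
CM-type}, J. Math. Soc. Japan 53 (2001).

\bibitem{Gro} A. Grothendieck, \emph{Hodge's general conjecture is
false for trivial reasons}, Topology 8 (1969).

\bibitem{Haz1} F. Hazama, \emph{Algebraic cycles on nonsimple abelian
varieties}, Duke Math. J. 58 (1989).

\bibitem{Haz2} F. Hazama, \emph{The generalized Hodge conjecture for
stably nondegenerate abelian varieties}, Compositio Math. 93 (1994).

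\bibitem{Lan} W. Landherr, \emph{\"Aquivalenz Hermitescher Formen
\"uber einem beliebigen algebraischen Zahlk\"orper}, Abh. Math. Sem.
Univ. Hamburg 11 (1936).

\bibitem{Lie} D. Lieberman, \emph{Numerical and homological
equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. 90
(1968).

\bibitem{Mar0} E. Markman, \emph{The monodromy of generalized Kummer
varieties and algebraic cycles on their intermediate Jacobians},
J. Eur. Math. Soc. 25 (2023).

\bibitem{Mar} E. Markman, \emph{Cycles on abelian $2n$-folds of Weil
type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.

\bibitem{MZ1} B. Moonen, Yu. Zarhin, \emph{Hodge classes and Tate
classes on simple abelian fourfolds}, Duke Math. J. 77 (1995).

\bibitem{MZ2} B. Moonen, Yu. Zarhin, \emph{Hodge classes on abelian
varieties of low dimension}, Math. Ann. 315 (1999).

\bibitem{OG} K. O'Grady, \emph{Compact tori associated to
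hyperk\"ahler manifolds of Kummer type}, Int. Math. Res. Not. (2021).

\bibitem{CM} OpenAI, \emph{The rational Hodge conjecture for CM
abelian varieties}, preprint (2026), github.com/openai/math.

\bibitem{Pow} OpenAI, \emph{Weil classes and Hodge classes on abelian
powers}, preprint (2026), github.com/openai/math.

\bibitem{Cov} OpenAI, \emph{Abelian covers, Gale correspondences, and
the Hodge conjecture for powers}, preprint (2026),
github.com/openai/math.

\bibitem{K3} OpenAI, \emph{Algebraic Kuga--Satake correspondences and
Hodge conjectures on a K3 quadratic locus}, preprint (2026),
github.com/openai/math.

\bibitem{Roi} A. A. Roitman, \emph{The torsion of the group of
$0$-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).

\bibitem{Sch} C. Schoen, \emph{Cyclic covers of $\PP^v$ branched along
$v+2$ hyperplanes and the generalized Hodge conjecture for certain
abelian varieties}, in Lecture Notes in Math. 1399, Springer (1989).

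\bibitem{Shi} G. Shimura, \emph{On analytic families of polarized
abelian varieties and automorphic functions}, Ann. of Math. 78 (1963).

\bibitem{SK} T. Shioda, T. Katsura, \emph{On Fermat varieties},
T\^ohoku Math. J. 31 (1979).

\bibitem{WW} X. Wen, Y. Wen, \emph{On the Hodge conjecture for
hyper-K\"ahler varieties of generalized Kummer type: the remaining
cases}, arXiv:2612.01140.

\end{thebibliography}

\end{document}
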